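# A Short Proof of the Heat Equation for Gauss Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

M.-T. Wang proved that the Gauss maps of a mean curvature flow in $\mathbb{R}^{n+m}$ solve the harmonic map heat equation with respect to the evolving metric. We give a short, self-contained proof in every dimension and codimension. In coordinates centered at a tangent plane, the assertion is the equation of the flow differentiated once. The argument uses no second fundamental form, normal connection or Plücker coordinates, and no evolution equation for the metric or the volume element. The Ruh–Vilms theorem, which is an input to the original proof, comes out as a special case of the same calculation.

## 1 Introduction

The first derivatives of a solution of the heat equation again solve the heat equation, so they obey the maximum principle. Many gradient estimates for nonlinear equations begin with a substitute for this fact. For a submanifold of Euclidean space, the role of the gradient is played by the Gauss map. Ruh [7] showed that this map is harmonic for hypersurfaces of constant mean curvature, and Ruh–Vilms [8] extended this to submanifolds with parallel mean curvature vector. In the parabolic setting, the equation for the unit normal underlies the work of Ecker–Huisken [2] on entire graphs.

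Let $F:\Sigma^n\times[0,T)\to\mathbb{R}^{n+m}$ be a smooth family of immersions. Write $g_t$ for the induced metric and $\Delta$ for its Laplace operator. The mean curvature vector is $H=\Delta F$, so $F$ is a mean curvature flow when

$$\frac{\partial F}{\partial t}=\Delta F. \tag{1.1}$$

The Gauss map $\gamma(p,t)=dF_t(T_p\Sigma)$ takes values in the Grassmannian $G(n,m)$ of $n$-planes in $\mathbb{R}^{n+m}$, which carries its standard $O(n+m)$-invariant metric. The planes may be taken oriented or unoriented. This paper gives a new proof of the main theorem of Wang [10].

**Theorem A** (Wang). *Along any mean curvature flow in $\mathbb{R}^{n+m}$, the Gauss map satisfies*

$$\frac{\partial\gamma}{\partial t}=\operatorname{tr}\nabla d\gamma,$$

*where the right side is the tension field of $\gamma(\cdot,t):(\Sigma,g_t)\to G(n,m)$.*

The statement is local, and $\Sigma$ need not be compact. According to [10], it was conjectured by Hamilton and Ilmanen. It is usually applied through the following consequence, also from [10].

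**Corollary A.** *Along any mean curvature flow, $(\partial_t-\Delta)(\rho\circ\gamma)\le 0$ for every smooth convex function $\rho$ on an open subset of $G(n,m)$ containing the image of $\gamma$.*

The proof in [10] evaluates the two sides of Theorem A separately and finds that each equals $\nabla^\perp H$. For the right side this is the Ruh–Vilms theorem. One identifies $\gamma^{-1}TG(n,m)$ with $T^*\Sigma\otimes N\Sigma$ as bundles with connection, identifies $d\gamma$ with the second fundamental form, and applies the Codazzi equation. For the left side one differentiates the unit tangent $n$-vector and cancels the tangential terms against the variation of the volume element.

Xin [12] follows the same two steps for space-like submanifolds of pseudo-Euclidean space. Related equations were obtained by Koike–Yamamoto [4] in a Ricci flow background and by Song [9] for the skew mean curvature flow. Binz–Kovács [1] compute in normal coordinates a nonlinear heat equation for the orthogonal projection onto the tangent space. Their equation is Theorem A with $G(n,m)$ embedded in the symmetric matrices. For recent uses of the theorem, see Qiu–Xin [5] and Ren–Song [6].

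Our proof evaluates neither side. Let $u$ be the height of the flow above one fixed tangent plane. By (1.1), $u$ solves the heat equation. At the point of tangency the heat operator commutes with differentiation of $u$, and it does not distinguish the Gauss map from $du$. Theorem A thus reduces to the single line (2.5) below.

The ingredients are classical. Graph coordinates on the Grassmannian appear in Wong [11], and [10, §3] uses them to compute Hessians. The reflection we use is Cartan's geodesic symmetry. Differentiating the equation of a graph is the usual first step of a gradient estimate. Our contribution is the observation that these suffice for Theorem A, and we are not aware of an earlier proof along these lines.

Theorem A is proved in §2, which is independent of the later sections. In §3 we deduce Corollary A and the Ruh–Vilms theorem. In §4 we adapt the argument to a Riemannian ambient space.

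## 2 Gauss Maps in Graph Coordinates

In §2 and §3, subscripts $i,j,k$ on a map denote partial derivatives in local coordinates on $\Sigma$. Repeated indices are summed. Put

$$L=\partial_t-\Delta=\partial_t-g^{ij}\partial_i\partial_j-b^j\partial_j,$$

acting componentwise on vectors and matrices. The form of the coefficients $b^j$ will not matter. If $\gamma$ has components $z^a$ in a chart of the target with Christoffel symbols $\Gamma^a_{bc}$, then by the definition of the tension field [3],

$$\big(\partial_t\gamma-\operatorname{tr}\nabla d\gamma\big)^a=Lz^a-g^{ij}\,\Gamma^a_{bc}\,z^b_i z^c_j. \tag{2.1}$$

The planes near a given $P\in G(n,m)$ are the graphs of linear maps $Z:P\to P^\perp$. The entries of $Z$ form a chart centered at $P$. Reflection of $\mathbb{R}^{n+m}$ across $P$ induces an isometry of $G(n,m)$, which in this chart is $Z\mapsto -Z$. The coefficients of the metric are therefore even functions of $Z$, and so

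$$\Gamma^a_{bc}=0\quad\text{at } Z=0. \tag{2.2}$$

We now restate the theorem and prove it.

**Theorem A.** *Along any mean curvature flow in $\mathbb{R}^{n+m}$, the Gauss map satisfies $\partial_t\gamma=\operatorname{tr}\nabla d\gamma$.*

*Proof.* Fix $(p,t_0)$ and let $P=\gamma(p,t_0)$. Near $(p,t_0)$, write $\gamma$ as the graph of $Z:P\to P^\perp$. By (2.1) and (2.2), we must show that $LZ=0$ at $(p,t_0)$.

Split $F=v+u$ into its components in the fixed subspaces $P$ and $P^\perp$. Then $Lu\equiv0$ by (1.1). The tangent vector $F_k=v_k+u_k$ lies in the graph of $Z$, so

$$u_k=Zv_k. \tag{2.3}$$

As time-independent coordinates near $p$, take the components of $v(\cdot,t_0)$ in an orthonormal basis $e_1,\dots,e_n$ of $P$. On the slice $t=t_0$ we then have $v_k\equiv e_k$ and $g_{ij}=\delta_{ij}+\langle u_i,u_j\rangle$. Hence

$$Z=0,\qquad u_j=0,\qquad \partial_kg^{ij}=0\qquad\text{at }(p,t_0). \tag{2.4}$$

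At $(p,t_0)$ it follows that

$$(LZ)e_k=L(Zv_k)=L(u_k)=(Lu)_k=0. \tag{2.5}$$

The first equality is the product rule, since $v_k$ is constant on the slice and $Z\,\partial_tv_k=0$ at the point. The second is (2.3). The third holds because

$$L(u_k)-(Lu)_k=(\partial_kg^{ij})\,u_{ij}+(\partial_kb^j)\,u_j,$$

which vanishes by (2.4). As $k$ is arbitrary, $LZ=0$ at $(p,t_0)$. $\square$

## 3 Applications

We keep the notation of the preceding proof.

*Proof of Corollary A.* By (2.2), the Hessian $\nabla d\rho$ at $P$ is the matrix of second partial derivatives of $\rho$ in the chart centered at $P$. Since $LZ=0$ at $(p,t_0)$, the chain rule gives there

$$L(\rho\circ\gamma)=\frac{\partial\rho}{\partial z^a}Lz^a-g^{ij}\frac{\partial^2\rho}{\partial z^a\partial z^b}z^a_iz^b_j=-\operatorname{tr}\nabla d\rho(d\gamma,d\gamma).$$

This is nonpositive when $\rho$ is convex. $\square$

The flow equation entered (2.5) only in the last equality, so the calculation applies to any motion. We use the chart centered at $P$ to regard a tangent vector to $G(n,m)$ at $P$ as a linear map $P\to P^\perp$.

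**Theorem 3.1.** *For any smooth family of immersions $F$ and any $X\in T_p\Sigma$,*

$$\big(\partial_t\gamma-\operatorname{tr}\nabla d\gamma\big)\big(dF(X)\big)=\big(\partial_X(\partial_tF-H)\big)^\perp .$$

*Proof.* For $X=\partial_k$ at $(p,t_0)$, the left side is $(LZ)e_k$ and the right side is $(Lu)_k$. They agree by the first three equalities of (2.5). $\square$

When $F$ does not depend on $t$, this reads $\operatorname{tr}\nabla d\gamma=\nabla^\perp H$, which is the theorem of Ruh–Vilms [8].

We remark that §2 also proves Xin's version [12] of Theorem A, for space-like $n$-dimensional submanifolds of a pseudo-Euclidean space of signature $(n,m)$. Reflection across a space-like $n$-plane is still an isometry, and the sign of the inner product on $P^\perp$ was never used.

## 4 Curved Ambient Spaces

Now let $F$ be a mean curvature flow in a Riemannian manifold $M^{n+m}$. Let $D$ be the pullback of the Levi-Civita connection to $F^*TM$, and put $F_k=dF(\partial_k)$. Then

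$$\partial_tF=H=g^{ij}D_iF_j+b^jF_j. \tag{4.1}$$

Our sign convention is $R(F_i,F_k)=D_kD_i-D_iD_k$, as in [10].

The Gauss map is now a section of the bundle of $n$-planes in $F^*TM$, and its derivatives are understood in the vertical sense. Explicitly, parallel transport along a curve through $(p,t_0)$ turns $\gamma$ into a curve in the Grassmannian of the single space $T_{F(p,t_0)}M$. The velocity obtained from $t\mapsto(p,t)$ is $\partial_t\gamma$. The sum of the covariant accelerations obtained from $n$ orthogonal unit-speed $g_{t_0}$-geodesics through $p$ is $\operatorname{tr}\nabla d\gamma$. The method of §2 gives the formula of [10, §5].

**Theorem 4.1.** *If $e_1,\dots,e_n$ is an orthonormal basis of the tangent plane, then*

$$\partial_t\gamma=\operatorname{tr}\nabla d\gamma+\big(R(e_i,\cdot)e_i\big)^\perp.$$

*Proof.* Take normal coordinates $x$ for $g_{t_0}$ at $p$ with $F_k(p,t_0)=e_k$. Trivialize $F^*TM$ by parallel transport along the rays from $(p,t_0)$ in the coordinates $(x,t)$. Covariant differentiation along each coordinate axis then becomes ordinary differentiation. In particular, $D_i=\partial_i$ and $D_t-D_iD_i=L$ at $(p,t_0)$.

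In this trivialization, write $\gamma$ as the graph of $Z:P\to P^\perp$, where $P=\gamma(p,t_0)$. By (2.2), $\partial_t\gamma-\operatorname{tr}\nabla d\gamma=LZ$ at $(p,t_0)$. Fix $k$ and split $F_k=V+U$ along $P\oplus P^\perp$, so that $U=ZV$.

At $(p,t_0)$ we have $Z=0$. We also have $\partial_iV=0$ there, because $D_iF_k$ is normal at the center of normal coordinates. The product rule gives

$$(LZ)e_k=LU=(D_tF_k-D_iD_iF_k)^\perp=(D_kH-D_iD_kF_i)^\perp,$$

where the last step uses that the connection of $M$ is torsion free.

Finally, differentiate (4.1). At the point, $\partial_kg^{ij}=0$, $b^j=0$ and $F_j^\perp=0$, so $(D_kH)^\perp=(D_kD_iF_i)^\perp$. Hence $(LZ)e_k=(R(e_i,e_k)e_i)^\perp$. $\square$
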